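\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\begin{document}

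\title{Numerical Macaulification in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Nagel proved that every even liaison class of codimension two in $\PP^n$ contains a numerically ACM subscheme, that is, one with the Hilbert function of an arithmetically Cohen-Macaulay subscheme. We prove that in any codimension $c\ge 2$, any finite number of even complete intersection liaison classes contain subschemes with a common Hilbert function. In particular every class contains a numerically ACM subscheme. The subschemes can be chosen nonsingular in codimension three, away from a locus along which all elements of the class are singular. Consequently, in dimension at most three, a class with a smooth element has a smooth element with the Hilbert function of a smooth ACM subscheme. The bound on the dimension is optimal: in each dimension $d\ge 4$ we give a class that has smooth elements, none of them numerically ACM.
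\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of a subscheme of $\PP^n$ is visible in its Hilbert function? An example of Harris, recorded in \cite{MN}, consists of two smooth space curves with the same Hilbert function, only one of which is arithmetically Cohen-Macaulay (ACM). Migliore and Nagel \cite{MN} showed that, if smoothness is ignored, this happens throughout codimension two. Their main theorem says that finitely many basic double links turn any homogeneous ideal of height at least two into one with the Hilbert function of an ACM subscheme of codimension two. Thus each even liaison class of codimension two has \emph{numerically ACM} elements. They found smooth ones in the classes of space curves whose Hartshorne-Rao module lies in one degree. They asked for a construction in higher codimension, and they asked whether every class of locally Cohen-Macaulay subschemes of codimension two has smooth numerically ACM elements.

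Further examples have been found in particular classes. Cioffi and Di Gennaro \cite{CD} obtained numerically ACM surfaces in $\PP^4$ by linking the Veronese surface. Among Cohen-Macaulay ideals, there are examples showing that membership in the liaison class of a complete intersection (being \emph{licci}) is detected neither by the Hilbert function \cite{HMNU} nor by the Betti table \cite{Bo}. We know of no earlier result that applies to all classes of a codimension greater than two.

In Section \ref{alg section} we show that in any codimension $c\ge2$, \emph{any finite number of even liaison classes contain elements with one and the same Hilbert function} (Theorem \ref{equalize}). As in \cite{MN}, the proof is an algorithm that uses only basic double links and applies to arbitrary homogeneous ideals. Taking one of the classes to be that of a linear space gives numerical Macaulification in every codimension (Corollary \ref{num mac}).

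In Section \ref{smooth section} we improve the singularities while keeping the Hilbert functions equal. Each class has a non-licci locus, along which all of its elements are singular. We show that all other singularities can be confined to codimension four (Theorem \ref{main smooth}). So in dimension at most three, Harris's example has an analogue in every class that contains a smooth subscheme at all (Corollary \ref{dim three}). The argument builds on the Bertini theorem for links of Peskine and Szpiro \cite{PS}. It is a projective counterpart of the theorem of Huneke and Ulrich that licci local rings are smoothable in codimension three \cite{HU1,HU2}. For smoothing within a class of codimension two, where vector bundle methods are available, see \cite{Ch,NR}.

In Section \ref{four section} we show that the bound on the dimension cannot be improved. For every $d\ge4$ there is a class of $d$-dimensional subschemes that has smooth elements but no smooth numerically ACM element (Theorem \ref{dim four}). Section \ref{example section} returns to codimension two. Over $\CC$, the question of Migliore and Nagel on smooth elements has a positive answer exactly for $n\le5$. We also show that, contrary to an expectation expressed in \cite{MN}, the minimal elements of a non-ACM class can be numerically ACM.

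\section{Background}

Let $K$ be an infinite field, $R=K[x_0,\dots,x_n]$ and $\fm=(x_0,\dots,x_n)$. We fix $c$ with $2\le c\le n$ and put $d=n-c$. A \emph{subscheme of codimension $c$} is nonempty and has an unmixed ideal. Two such subschemes $X,X'$ are \emph{linked} if $\fc:I_X=I_{X'}$ and $\fc:I_{X'}=I_X$ for a homogeneous complete intersection $\fc$ of height $c$. All liaison classes refer to these links. A set of negative dimension is empty.

If $I$ is a proper homogeneous ideal of height at least $c$, we write the Hilbert series of $R/I$ as $p_I(z)/(1-z)^{d+1}$ with $p_I\in\mathbb Z[z]$. We call $I$, or the subscheme it defines, \emph{numerically ACM} if $R/I$ has the Hilbert function of an ACM subscheme of codimension $c$. The coefficients of $p_I$ are then nonnegative. We write $[a]=1+z+\dots+z^{a-1}$.

The following construction is due to Lazarsfeld and Rao \cite{LR} for space curves. See \cite{BM,GM} for its generalizations.

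\begin{lem}\label{bdl}
Let $I$ be a proper homogeneous ideal of height at least $c$. Let $F_1,\dots,F_{c-1}\in I$ be forms of degrees $a_1,\dots,a_{c-1}$, and let $L$ be a linear form such that $F_1,\dots,F_{c-1},L$ is a regular sequence. Put $\fb=(F_1,\dots,F_{c-1})$ and $J=L\cdot I+\fb$. Then:
\begin{itemize}
\item[(a)] $J$ has height $c$, and $p_J=z\,p_I+[a_1]\cdots[a_{c-1}]$.
\item[(b)] $H^i_\fm(R/J)\cong H^i_\fm(R/I)(-1)$ for $i\le d$.
\item[(c)] If $I$ is unmixed of height $c$, then so is $J$, and $I$ is linked to $J$ in two steps.
\end{itemize}
\end{lem}

\begin{proof}
The exact sequence $0\to (R/I)(-1)\to R/J\to R/(\fb,L)\to0$ gives (a), (b) and the unmixedness. If $F\in\fm I$ is a form that is regular modulo $\fb$, then $(\fb,F):I=(\fb,LF):J$.
\end{proof}

\begin{defn}
We call $J$ a \emph{basic double link of $I$ of type $(a_1,\dots,a_{c-1})$}.
\end{defn}

\begin{lem}\label{two links}
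Let $X$ be linked to $X'$ by $\fc_1$, and $X'$ to $X''$ by $\fc_2$. The Hilbert function of $X''$ is determined by that of $X$ and the degrees of the generators of $\fc_1$ and $\fc_2$.
\end{lem}

\begin{proof}
If $s_i$ is the sum of the degrees of the generators of $\fc_i$, then
\[
(I_X/\fc_1)(s_1)\cong\Ext^c_R(R/I_{X'},R)\cong(I_{X''}/\fc_2)(s_2).\qedhere
\]
\end{proof}

\section{Numerical Macaulification: an algorithm in any codimension}\label{alg section}

This section proves the following theorem.

\begin{thm}\label{equalize}
Let $I_1,\dots,I_r$ be proper homogeneous ideals of height at least $c$. There are an integer $N$ and ideals $J_1,\dots,J_r$ with the same Hilbert function, such that $J_i$ is obtained from $I_i$ by $N$ basic double links. In particular, any finite number of even liaison classes of codimension $c$ in $\PP^n$ contain subschemes with a common Hilbert function.
\end{thm}

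Put $m=c-2$. Raising $a_1$ by one in Lemma \ref{bdl} adds $z^{a_1}[a_2]\cdots[a_{c-1}]$ to $p_J$. For $c=2$ this is a single monomial, so the coefficients can be corrected one at a time, as in \cite{MN}. For $c>2$ we remove the extra factors by means of the identity
\begin{equation}\label{identity}
\sum_{k=0}^m\binom mk(-z)^{m-k}\,[a]^{m-k}[a+1]^k=\big([a+1]-z[a]\big)^m=1.
\end{equation}
Its coefficients $\binom mk(-z)^{m-k}$ do not depend on $a$. We can therefore fix the number of steps first and choose $a$ afterwards.

\begin{alg}\label{algorithm}
Let $I_1,\dots,I_r$ be as in Theorem \ref{equalize}. Choose $\alpha\ge1$ such that each $I_i$ contains a nonzero form of degree $\alpha$.
\begin{enumerate}
\item For $0\le k\le m$ write $\binom mk(-z)^{m-k}p_{I_i}=\sum_jb_{i,k,j}z^j$. Put
\[
M_{k,j}=\max_i b_{i,k,j},\qquad N_{k,j}=M_{k,j}-\min_i b_{i,k,j},\qquad N=\alpha+\sum_{k,j}N_{k,j}.
\]
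\item Give each $t=\alpha+1,\dots,N$ a label $(k_t,j_t)$, so that the label $(k,j)$ is used $N_{k,j}$ times and $k_t$ is nondecreasing in $t$. For $t\le\alpha$ put $k_t=0$.
\item For $t\le\alpha$ put $e_{i,t}=\alpha$. For $t>\alpha$ choose $e_{i,t}\in\{t+j_t,\ t+j_t+1\}$, so that the larger value is taken for exactly $M_{k,j}-b_{i,k,j}$ of the indices $t$ with label $(k,j)$.
\item Choose $a$ at least as large as all $e_{i,t}$ and all degrees of minimal generators of the $I_i$.
\item For each $i$, start from $I_i$ and perform for $t=1,\dots,N$ a basic double link of type
\[
(e_{i,t},\underbrace{a,\dots,a}_{m-k_t},\underbrace{a+1,\dots,a+1}_{k_t}).
\]
Call the result $J_i$.
\end{enumerate}
\end{alg}

\begin{prop}\label{correct}
The basic double links in Algorithm \ref{algorithm} exist, and $p_{J_i}$ does not depend on $i$.
\end{prop}

\begin{proof}
Fix $i$, and let $I$ be the ideal reached after $t-1$ steps. We first note that $I$ contains a nonzero form $F_1$ of degree $e_{i,t}$. Indeed, each of the first $\alpha$ steps leaves a nonzero form of degree $\alpha$ in the ideal. Each later step multiplies this form by a linear form. So for $t>\alpha$ the ideal $I$ contains a nonzero form of degree $t-1<e_{i,t}$.

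Next, the forms of degree $a$ in $I$ generate an ideal of height at least $m+1-k_t$, and those of degree $a+1$ generate an ideal of height at least $m+1$. For $t=1$ this follows from the choice of $a$. For $t>1$ it holds because $I$ contains the regular sequence used in step $t-1$, and because $e_{i,t-1}\le a$ and $k_{t-1}\le k_t$. Hence $F_1$, followed by $m-k_t$ general forms of degree $a$ in $I$, by $k_t$ general forms of degree $a+1$ in $I$, and by a general linear form, is a regular sequence. So step $t$ can be carried out.

Put $P_k=[a]^{m-k}[a+1]^k$. By Lemma \ref{bdl},
\[
p_{J_i}=z^Np_{I_i}+\sum_{t=1}^Nz^{N-t}[e_{i,t}]P_{k_t}.
\]
Since $[t+j+1]=[t+j]+z^{t+j}$, there is a polynomial $C$, independent of $i$, with
\[
p_{J_i}=C+z^N\Big(p_{I_i}+\sum_{k,j}(M_{k,j}-b_{i,k,j})z^jP_k\Big).
\]
By \eqref{identity} we have $\sum_{k,j}b_{i,k,j}z^jP_k=p_{I_i}$. So the right side does not depend on $i$.
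\end{proof}

Together with Lemma \ref{bdl}(c), this proves Theorem \ref{equalize}. For a polynomial $p$, let $\|p\|$ be the sum of the absolute values of its coefficients. Applying the algorithm to $I$ and $(x_1,\dots,x_c)$ gives the following.

\begin{cor}\label{num mac}
Let $I$ be a proper homogeneous ideal of height at least $c$ and initial degree $\alpha$. A sequence of $\alpha+2^{c-2}\|p_I-1\|$ basic double links turns $I$ into an ideal with the Hilbert function of a licci, hence ACM, subscheme of codimension $c$. In particular, every even liaison class of codimension $c$ contains a numerically ACM subscheme.
\end{cor}

\section{Smooth numerically ACM subschemes}\label{smooth section}

In this section $K$ is algebraically closed, of any characteristic, and points are closed points.

Let $p\in\PP^n$. We say that two ideals $I,J$ of $\cO_{\PP^n,p}$, one of which may be the unit ideal, are linked if $(f):I=J$ and $(f):J=I$ for a regular sequence $f=f_1,\dots,f_c$ in $\fm_p\cap I\cap J$. Let $\lambda(I)$ be the least number of links leading from $I$ to the unit ideal, or $\infty$ if there is no such chain. Thus $\lambda(I)=1$ if and only if $I$ is a complete intersection of height $c$. If $0<\lambda(I)<\infty$, then $I$ is Cohen-Macaulay of height $c$ \cite[\S1]{PS}.

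For a subscheme $X$ put $\lambda_X(p)=\lambda(\cI_{X,p})$. If $X$ and $X'$ are linked, then
\begin{equation}\label{lipschitz}
\lambda_{X'}(p)\le\lambda_X(p)+1\qquad\text{for all }p.
\end{equation}
So the \emph{non-licci locus}
\[
B(\cL)=\{p\mid\lambda_X(p)=\infty\}
\]
is unchanged by links and depends only on the even liaison class $\cL$ of $X$. Every element of $\cL$ contains $B(\cL)$ and is singular at each of its points.

\begin{thm}\label{main smooth}
Let $\cL_1,\dots,\cL_r$ be even liaison classes of codimension $c$ in $\PP^n$. There are subschemes $X_i\in\cL_i$, all with the same Hilbert function, such that
\[
\dim\big(\Sing X_i\setminus B(\cL_i)\big)\le d-4 .
\]
Moreover, $X_i$ is integral whenever $d\ge1$ and $\dim B(\cL_i)<d$.
\end{thm}

We will apply general links to the subschemes given by Theorem \ref{equalize}. A link may make some singularities worse, so we need a measure of progress. We begin with the behavior of $\lambda$ in families. Part (a) of the next lemma goes back to \cite[\S1]{PS}.

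\begin{lem}\label{families}
Let $S$ be a smooth variety, $V\subset\PP^n\times S$ an open set, and $\cX\subset V$ a closed subscheme that is flat over $S$. Let $(p,s)\in V$ satisfy $\lambda_{\cX_s}(p)<\infty$.
\begin{itemize}
\item[(a)] Let $f=f_1,\dots,f_c$ be sections of $\cI_\cX$ that restrict to a regular sequence in $\fm_p$ on the fiber over $s$. After shrinking $V$ around $(p,s)$, the subscheme $\cX'$ defined by $(f):\cI_\cX$ is flat over $S$, and at each point of $V$ where $f$ vanishes, the fibers of $\cX$ and $\cX'$ are linked by $f$.
\item[(b)] We have $\lambda_{\cX_t}(q)\le\lambda_{\cX_s}(p)$ for all $(q,t)$ in a neighborhood of $(p,s)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Z$ be the zero scheme of $f$. Shrink $V$ so that $Z$ is flat over $S$ and the nonempty fibers of $Z$ and $\cX$ are Cohen-Macaulay of codimension $c$. At a point of $Z$, the ring $\cO_Z$ is Gorenstein, and $\cO_\cX$ is zero or a maximal Cohen-Macaulay $\cO_Z$-module. By linkage the same is true of $\cO_{\cX'}$, which is therefore flat over $S$. Since $\Ext^i_{\cO_Z}(\cO_\cX,\cO_Z)=0$ for $i>0$, the module $\cI_{\cX'}/(f)=\Hom(\cO_\cX,\cO_Z)$ commutes with reduction modulo a regular system of parameters of $S$. This gives the statement on fibers.

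(b) We use induction on $j=\lambda_{\cX_s}(p)$. The case $j=0$ is clear. For $j>0$, lift to $\cI_\cX$ the regular sequence in the first link of a shortest chain. Then apply (a), and apply the induction hypothesis to $\cX'$.
\end{proof}

In particular, the sets $\{p\mid\lambda_X(p)\ge j\}$ are closed. They form a descending chain, which must stabilize. Hence $B(\cL)$ is closed and $\lambda_X$ is bounded on its complement.

By a \emph{general link of degree $D$} of $X$ we mean the link by $c$ general forms of degree $D$ in $I_X$. The proof of (c) below follows \cite[\S4]{PS}.

\begin{lem}\label{general link}
Let $X$ have codimension $c$, and let $\Gamma$ be a finite set of points with $0<\lambda_X<\infty$ on $\Gamma$. For all large $D$, a general link $X'$ of degree $D$ has the following properties.
\begin{itemize}
\item[(a)] $\lambda_{X'}(p)=\lambda_X(p)-1$ for $p\in\Gamma$.
\item[(b)] $X'\setminus X$ is smooth, and it is irreducible if $d\ge1$.
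\item[(c)] $\dim(\Sing X'\setminus\Sing X)\le d-4$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be the affine space of $c$-tuples $F$ of forms of degree $D$ in $I_X$. We assume that $I_X$ is generated in degrees less than $D$. Then these forms map onto $\cI_{X,p}/\fm_p^2\cI_{X,p}$ for every $p\in\PP^n$.

(a) Let $p\in\Gamma$, and consider the regular sequence in the first link of a shortest chain for $\cI_{X,p}$. For large $D$ it is, up to units, the germ of some $s\in S$. Apply Lemma \ref{families}(a) to $X\times S$ and the universal $c$-tuple at $(p,s)$, and then Lemma \ref{families}(b) to the linked family. This gives $\lambda_{X'}(p)\le\lambda_X(p)-1$ on a nonempty open subset of $S$. The reverse inequality follows from \eqref{lipschitz}.

(b) At a point $p\notin X$ the $1$-jet of $F$ is arbitrary. So it is a condition of codimension $c+(n-c+1)>n$ that $F$ vanish at $p$ with dependent differentials. This proves smoothness. The forms of degree $D$ in $I_X$ embed $\PP^n\setminus X$, so irreducibility follows from Bertini's theorem \cite[\S6]{J}.

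(c) Let $p$ be a smooth point of $X$, with local equations $g=(g_1,\dots,g_c)$. Write $F=Ag$ with a $c\times c$ matrix $A$. The restriction $A|_X$ is well defined, and its $1$-jet at $p$ is arbitrary. The condition $\rank A(p)\le c-2$ has codimension $4$. So for general $F$ it holds only on a set of dimension at most $d-4$. If $A(p)$ is invertible, then $p\notin X'$.

It remains to treat points with $\rank A(p)=c-1$. The determinant is a submersion at matrices of this rank. So the condition that $\rank A(p)=c-1$ and that $\det A|_X$ have zero differential at $p$ has codimension $d+1$. For general $F$ it holds nowhere. After local changes of bases we have $A=\operatorname{diag}(1,\dots,1,u)$, and $X'$ is defined by $(g_1,\dots,g_{c-1},u)$. As $u|_X$ has nonzero differential at $p$, the scheme $X'$ is smooth at $p$.
\end{proof}

For $X\in\cL$ and $j\ge1$ put
\[
Y_j(X)=\{p\in\Sing X\mid j\le\lambda_X(p)<\infty\}.
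\]
These sets are closed in $\PP^n\setminus B(\cL)$, and only finitely many are nonempty. Define
\[
\varphi(X)=\max\,(2\dim W+j),
\]
where the maximum is taken over all $j\ge1$ and all irreducible components $W$ of $Y_j(X)$ with $\dim W\ge d-3$. If there are no such components, put $\varphi(X)=0$. Thus $\varphi(X)=0$ if and only if $\dim(\Sing X\setminus B(\cL))\le d-4$.

\begin{prop}\label{potential}
For all large $D$, a general link $X'$ of $X$ of degree $D$ satisfies $\varphi(X')\le\max\{\varphi(X)-1,0\}$.
\end{prop}

\begin{proof}
On each component $W$ of each $Y_j(X)$ choose a point $p_W$ where $\lambda_X$ takes its minimum on $W$. This minimum is its value at a general point of $W$. Apply Lemma \ref{general link} to this set of points.

Let $W'$ be a component of $Y_j(X')$ with $\dim W'\ge d-3$. By Lemma \ref{general link}(c), $W'\subset\Sing X$. Let $i$ be the minimum of $\lambda_X$ on $W'$. Then $i\ge1$, and $j\le i+1$ by \eqref{lipschitz}. Choose a component $W$ of $Y_i(X)$ containing $W'$.

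If $W'=W$, then $j\le\lambda_{X'}(p_W)=i-1$. If $W'\ne W$, then $\dim W'\le\dim W-1$. In both cases
\[
2\dim W'+j\le2\dim W+i-1\le\varphi(X)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main smooth}]
By Theorem \ref{equalize} there are $Z_i\in\cL_i$ with the same Hilbert function. Choose an even number $s$ larger than every $\varphi(Z_i)$. Apply $s$ successive general links to each $Z_i$, using at each step one degree that is large enough for all $i$. Call the results $X_i$. They lie in $\cL_i$, they have the same Hilbert function by Lemma \ref{two links}, and $\varphi(X_i)=0$ by Proposition \ref{potential}.

Suppose that $d\ge1$ and $\dim B(\cL_i)<d$. The scheme $Z$ reached after $s-1$ links already has $\varphi(Z)=0$, so it is generically smooth. In the last link, include in $\Gamma$ a smooth point of each component of $Z$. These points do not lie on $X_i$, so no component of $X_i$ lies in $Z$. By Lemma \ref{general link}(b), $X_i$ is irreducible. It is also unmixed and generically smooth, hence integral.
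\end{proof}

\begin{cor}\label{dim three}
Let $\cL$ be an even liaison class of subschemes of $\PP^n$ of dimension $d\le3$ and any codimension $c\ge2$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\cL$ contains a smooth subscheme.
\item[(b)] $B(\cL)$ is empty.
\item[(c)] $\cL$ contains a smooth subscheme with the Hilbert function of a smooth licci, hence ACM, subscheme. Both are irreducible if $d\ge1$.
\end{itemize}
They hold if $c=2$ and the elements of $\cL$ are locally Cohen-Macaulay.
\end{cor}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear. For (b)$\Rightarrow$(c), apply Theorem \ref{main smooth} to $\cL$ and the class of a linear space. The last claim holds because Cohen-Macaulay ideals of height two in a regular local ring are licci \cite[\S3]{PS}.
\end{proof}

In the same way, in any dimension $d\ge1$, a class with an integral element has an integral element with the Hilbert function of an integral ACM subscheme.

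\section{Classes without smooth numerically ACM elements}\label{four section}

In this section $K=\CC$. We show that the implication (a)$\Rightarrow$(c) of Corollary \ref{dim three} fails in every higher dimension, even if the ACM subscheme is allowed to be arbitrary.

\begin{thm}\label{dim four}
Let $d\ge4$. For even $d$, let $Y$ be the product of an elliptic curve and $\PP^{d-1}$. For odd $d$, let $Y$ be the product of a projective K3 surface and $\PP^{d-2}$. Embed $Y\subset\PP^n$ by the complete linear system of a sufficiently high power of an ample line bundle. Then $Y$ is not numerically ACM, and every smooth subscheme in the even liaison class of $Y$ has the same Hilbert function as $Y$.
\end{thm}

The proof takes place at the vertex of the affine cone. It uses the principle, due to Kustin and Miller \cite{KM} and to Huneke and Ulrich \cite{HU1}, that a general double link of a local ring is a deformation of it. Huneke and Ulrich used generic links to bound by four the codimension of the non-Gorenstein locus of a licci ring, and our argument is modeled on that result.

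We write $H$ for the hyperplane class and $N_X^\vee$ for the conormal bundle. Let $\cF$ be the set of smooth connected $X\subset\PP^n$ that have the Hilbert polynomial of $Y$ and satisfy the following conditions.
\begin{itemize}
\item[(F1)] $X$ is projectively normal, $I_X$ is generated by quadrics, and $c\ge d+4$.
\item[(F2)] For $\nu\ne0$ we have $H^1(T_X(\nu))=0$ and $H^i(\cO_X(\nu))=0$ for $0<i<d$. Also $H^{d-1}(\cO_X)=H^d(\cO_X)=0$.
\item[(F3)] $\omega_X(1)$ is globally generated, and $c_2(N_X^\vee(2))\cdot(K_X+H)\cdot H^{d-3}\ne0$.
\end{itemize}

\begin{lem}\label{family F}
The set $\cF$ contains $Y$ and is open in the Hilbert scheme. Its elements all have the same Hilbert function, and they are not numerically ACM.
\end{lem}

\begin{proof}
Let $Y$ be embedded by the $k$-th power of an ample line bundle. For large $k$, all the conditions except the one on $c_2$ are standard. In the Grothendieck group,
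\[
N_Y^\vee(2)=(n+1)\cO_Y(1)-\cO_Y(2)-\Omega_Y(2).
\]
So the intersection number in (F3) equals $\binom{n+1}2(K_Y+H)\cdot H^{d-1}+O(nk^d)$. It is positive for large $k$, since $n$ tends to infinity with $k$.

Openness follows from semicontinuity. Here one uses that in a family, Serre vanishing and duality leave only finitely many $\nu$ to consider, and that $H^1(\omega_X(1))=0$.

By (F1) and (F2), the Hilbert function of $X\in\cF$ agrees with its Hilbert polynomial in all positive degrees. In degree zero it exceeds it by $1-\chi(\cO_Y)$. So it does not depend on $X$, and the coefficient of $z^{d+1}$ in $p_{I_X}$ is $(-1)^{d+1}(1-\chi(\cO_Y))$. As $\chi(\cO_Y)$ is $0$ for even $d$ and $2$ for odd $d$, this coefficient is $-1$.
\end{proof}

Let $\cO=\CC\{x_0,\dots,x_n\}$ be the ring of convergent power series. In the rest of this section $\fm$ is its maximal ideal. Let $\cM$ be the set of images of the ideals $I_X\cO$, for $X\in\cF$, under automorphisms of $\cO$. Since $H^{d-1}_*(\cO_X)=0$ and $X$ is not ACM, every $J\in\cM$ satisfies
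\begin{equation}\label{ext}
\Ext^{c+1}_\cO(\cO/J,\cO)=0,\qquad\Ext^i_\cO(\cO/J,\cO)\ne0\ \text{ for some }i>c.
\end{equation}

Let $J\subset\cO$ have height at least $c$ and satisfy \eqref{ext}. Let $\fb\subset J$ be generated by a regular sequence of length $c-1$, and let $\sigma\colon J/\fb\to\cO/\fb$ be an injective homomorphism with image $J'/\fb$. We call $J'$ an \emph{elementary biliaison} of $J$ (cf.\ \cite{Ha}). For $i>c$ we have $\Ext^i(\cO/J,\cO)\cong\Ext^{i-1}(J/\fb,\cO)$. So $J'$ again satisfies \eqref{ext}. It has height at least $c$, and the relation is symmetric.

Evenly linked ideals satisfying \eqref{ext} are joined by a chain of elementary biliaisons. Indeed, two regular sequences of length $c$ in an ideal $J_1$ can be joined by changing one element at a time. And for a regular sequence $(\fb,f)\subset J_1$, the module $((\fb,f):J_1)/\fb\cong\Hom(J_1/\fb,\cO/\fb)$ does not depend on $f$.

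For a family of ideals with parameter $t$, we always denote by $J_t\subset\cO$ the germ of the fiber at the origin. We use the following theorem of Schlessinger \cite{Sch} (see also \cite{Ar}). If $X\subset\PP^n$ is smooth and projectively normal of dimension at least two, and $H^1(\cO_X(\nu))=H^1(T_X(\nu))=0$ for all $\nu\ne0$, then the cones over the deformations of $X$ in $\PP^n$ form a versal deformation of the vertex of the cone over $X$. This also holds analytically, because isolated singularities have convergent semiuniversal deformations \cite{Gr}.

\begin{lem}\label{open}
Let $(J_t)$ be a flat family over a disc, all of whose members have height at least $c$ and satisfy \eqref{ext}. If $J_0$ is joined to an element of $\cM$ by $k$ elementary biliaisons, then so is $J_t$ for all small $t$.
\end{lem}

\begin{proof}
Let $k=0$. By Schlessinger's theorem and Lemma \ref{family F}, $J_t$ defines the germ at some point of the cone over an element of $\cF$. By \eqref{ext} this point is not smooth. So it is the vertex, and $J_t\in\cM$.

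Let $k>0$, and let $(\fb,\sigma)$ be the first elementary biliaison of the chain. Let $\mathcal J\subset\cO\{t\}$ be the ideal of the family. Lift the generators of $\fb$ to $\mathcal J$, let $\fB$ be the ideal they generate, and put $T=\cO\{t\}/\fB$. Then $T$ and $\mathcal J/\fB$ are flat over $\CC\{t\}$. We have
\[
\Ext^1_{\cO/\fb}(J_0/\fb,\cO/\fb)\cong\Ext^{c+1}_\cO(\cO/J_0,\cO)=0.
\]
By Nakayama's lemma $\Ext^1_T(\mathcal J/\fB,T)=0$, so $\sigma$ lifts to a map $\mathcal J/\fB\to T$. As $\sigma$ is injective, the lift is injective with flat cokernel, and this persists at nearby points. Its image is thus a flat family $(J'_t)$ in which $J'_t$ is an elementary biliaison of $J_t$ for small $t$. Now apply induction to $(J'_t)$.
\end{proof}

Call $J\subset\cO$ \emph{isolated} if the Jacobian matrix of its generators has rank at least $c$ at all zeros of $J$ in a punctured neighborhood of the origin. The ideal of the cone over a smooth subscheme of codimension $c$ is isolated. Semicontinuity of fiber dimension gives the following fact.
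\begin{itemize}
\item[$(*)$] Suppose that generators of $J_t$ are holomorphic on $U\times\CC$, where $U$ is a neighborhood of the origin. If $J_0$ is isolated, then so is $J_t$ for all $t$ outside a discrete subset of $\CC$.
\end{itemize}

The hypothesis $d\ge4$ enters the argument through the next result.

\begin{prop}\label{one step}
If an isolated ideal $J$ is an elementary biliaison of an element of $\cM$, then $J\in\cM$.
\end{prop}

\begin{proof}
We may assume that $J$ is obtained from $I\cO$ by means of $(\fb,\sigma)$, where $I=I_X$ and $X\in\cF$. Let $f=(f_1,\dots,f_N)$ be a column of quadrics generating $I$. Then $\fb$ is generated by the entries of $af$, for a $(c-1)\times N$ matrix $a$ over $\cO$.

\emph{Step 1: generators of $J$.} Let $\mathbf a$ be a matrix of the same size whose entries are indeterminates of degree zero. Let $\fB\subset R[\mathbf a]$ be generated by the entries of $\mathbf af$, which form a regular sequence, and put $T=R[\mathbf a]/\fB$. There is a graded exact sequence
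\[
0\to T\to\Hom_T(IT,T)\to\Ext^c_R(R/I,R)(2-2c)\otimes_RR[\mathbf a]\to0,
\]
and $\Ext^c_R(R/I,R)(2-2c)\cong H^0_*(\omega_X)(d+3-c)$. Choose homogeneous generators $\omega_j$ of $H^0_*(\omega_X)$. By (F2) they have positive degree, so those of degree one span $H^0(\omega_X(1))$. Lift $\omega_j$ to a homogeneous $\sigma_j\in\Hom_T(IT,T)$. Its degree $\delta_j$ satisfies
\[
\delta_j\ge\delta:=c-d-2\ge2,
\]
with $\delta_j=\delta$ exactly when $\deg\omega_j=1$. Represent $\sigma_j(f_i)$ by a form $h_{ji}\in R[\mathbf a]$ of degree $\delta_j+2$.

Now substitute $a$ for $\mathbf a$. This takes the Koszul resolution of $T$ and a free resolution of $R/I$ to resolutions of $\cO/\fb$ and $\cO/I\cO$. So it is compatible with the sequence above and its analogue over $\cO$. Hence the inclusion and the specialized $\sigma_j$ generate $\Hom(I\cO/\fb,\cO/\fb)$. Write $\sigma=v+\sum u_j\sigma_j$ with $v,u_j\in\cO$. Then $J$ is generated by
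\begin{equation}\label{generators}
\text{the entries of }af\quad\text{and}\quad vf_i+\sum_ju_jh_{ji}(a),\quad i=1,\dots,N.
\end{equation}
Note that $h_{ji}(a)\in\fm^3$.

\emph{Step 2: $v$ is a unit.} Suppose that $v\in\fm$. The leading terms of $(a,v,u)$ determine three objects on $X$:
\begin{itemize}
\item the $c-1$ sections of the rank $c$ bundle $N_X^\vee(2)$ given by the quadrics $a(0)f$;
\item the section of $\cO_X(1)$ given by the linear part of $v$;
\item the section $\sum_{\delta_j=\delta}u_j(0)\omega_j$ of $\omega_X(1)$.
\end{itemize}
Add to $(a,v,u)$ a small multiple of a general triple consisting of a constant matrix, a linear form and constants. By $(*)$ the ideal generated by \eqref{generators} stays isolated. So we may assume that these sections are general. Let $\Theta_0\subset X$ be the set where the first $c-1$ sections are dependent and the other two vanish. The three bundles are globally generated, so $\Theta_0$ is empty or of pure dimension $d-4$, and its class is $c_2(N_X^\vee(2))\cdot H\cdot(K_X+H)$. Since $d\ge4$, (F3) shows that it contains a point $\xi_0$.

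Say that $x_0\neq0$ at $\xi_0$, and write $x=\rho\cdot(1,\xi)$. Thus $(\xi,\rho)$ are coordinates on the blow-up of the origin. Let $g=(g_1,\dots,g_c)$ be local equations of $X$ at $\xi_0$. Write $f(1,\xi)=\Phi(\xi)g$, and put $A=\mathbf a\Phi$. This is a $(c-1)\times c$ matrix, and we denote its signed maximal minors by $\Delta_l$. By Cramer's rule, $g_l\mapsto\Delta_l$ defines a homomorphism $\tau$ on $(g)/(Ag)$ with values modulo $(Ag)$. Comparing Koszul complexes shows that its class in $\Ext^c$ is, up to sign, the generator determined by $g$. Therefore
\[
\sigma_j=\rho^{\delta_j}(v_j+w_j\tau),
\]
where $v_j,w_j$ are regular functions of $(\xi,\mathbf a)$ near $(\xi_0,a(0))$, and $w_j|_X$ is the local expression of $\omega_j$.

Substituting $a$ for $\mathbf a$, we get $\sigma=\rho P+\rho^\delta Q\tau$, where
\[
P=v/\rho+\sum_ju_j\rho^{\delta_j-1}v_j,\qquad Q=\sum_ju_j\rho^{\delta_j-\delta}w_j
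\]
are holomorphic near $(\xi_0,0)$. Where $\rho\ne0$, the ideal \eqref{generators} is thus generated by
\begin{equation}\label{local generators}
\text{the entries of }Ag\quad\text{and}\quad Pg_l+\rho^{\delta-1}Q\Delta_l,\quad l=1,\dots,c.
\end{equation}
Consider the set
\[
\Theta=\{g=0,\ \rank A\le c-2,\ P=Q=0\}.
\]
Near $(\xi_0,0)$ its intersection with $\{\rho=0\}$ is $\Theta_0$, which has dimension $d-4$. On the other hand, $\{g=0\}$ is smooth of dimension $d+1$, and the rank condition has codimension at most two. So every component of $\Theta$ has dimension at least $d-3$. Hence $(\xi_0,0)$ is a limit of points of $\Theta$ with $\rho\ne0$.

At such a point $P$, $Q$, $g_l$ and $\Delta_l$ all vanish. So the functions \eqref{local generators} vanish there, and their Jacobian matrix has rank equal to $\rank A\le c-2$. The images of these points in $\CC^{n+1}\setminus\{0\}$ tend to the origin. This contradicts the fact that the ideal is isolated.

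\emph{Step 3: $J\in\cM$.} By Step 2 we may assume $v=1$. By \eqref{generators}, the ideal $J^*$ of initial forms of $J$ contains $I$. Define $J_t$ by \eqref{generators} with $tu_j$ in place of $u_j$, so that $J_0=I\cO$ and $J_1=J$. For small $t$ the map $1+t\sum u_j\sigma_j$ is injective, and the $J_t$ form a flat family of elementary biliaisons of $I\cO$. So $J_t\in\cM$ for small $t$, by Lemma \ref{open}.

For each $s$, the length of $\cO/(J_t+\fm^s)$ is upper semicontinuous in the Zariski topology of the $t$-line. By Lemma \ref{family F}, its general value is the length of $\cO/(I\cO+\fm^s)$. So its value at $t=1$ is at least this length. As $J^*\supset I$, it follows that $J^*=I$.

Finally, the deformation to the tangent cone is a flat family with special member $I\cO$ whose other members are rescalings of $J$. Lemma \ref{open} gives $J\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim four}]
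We show by induction on $k$ that an isolated ideal $J$ which is joined to an element of $\cM$ by $k$ elementary biliaisons lies in $\cM$. There is nothing to prove for $k=0$.

Let $k>0$, and let $(\fb,\sigma)$ be the first step of the chain, leading from $J$ to $J'$. Let $J_t/\fb$ be the image of the map $(1-t)+t\sigma\colon J/\fb\to\cO/\fb$. The map $\sigma$ is multiplication by an element of the total ring of fractions of $\cO/\fb$, which is Artinian. So $(1-t)+t\sigma$ is injective for all but finitely many $t$. Over the set of such $t$, which contains $0$ and $1$, the $J_t$ form a flat family of elementary biliaisons of $J$, with $J_0=J$ and $J_1=J'$.

By Lemma \ref{open}, for $t$ near $1$ the ideal $J_t$ is joined to $\cM$ by $k-1$ elementary biliaisons. By $(*)$ we can choose such a $t$ for which $J_t$ is also isolated. Then $J_t\in\cM$ by induction, and $J\in\cM$ by Proposition \ref{one step}.

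Now let $X$ be smooth and evenly linked to $Y$. We have shown that $I_X\cO\in\cM$. Passing to tangent cones, we see that $X$ is projectively equivalent to an element of $\cF$. Lemma \ref{family F} completes the proof.
\end{proof}

\section{Examples}\label{example section}

We end with two examples in codimension two, again over $\CC$. By Rao's theorem \cite{Rao}, a vector bundle $\mathcal N$ on $\PP^n$ with $H^{n-1}_*(\mathcal N)=0$ and no line bundle summand determines an even liaison class of locally Cohen-Macaulay subschemes of codimension two. Each $X$ in this class has a resolution
\begin{equation}\label{N-type}
0\to\mathcal P\to\mathcal N\oplus\mathcal Q\to\cI_X(h)\to0,
\end{equation}
where $\mathcal P$ and $\mathcal Q$ are sums of line bundles.

\begin{example}
By Corollary \ref{dim three}, for $n\le5$ every class of locally Cohen-Macaulay subschemes of codimension two in $\PP^n$ has smooth numerically ACM elements. A well-known argument shows that this fails for all $n\ge6$. Take $\mathcal N=\Omega^2_{\PP^n}$. Every $X$ in the class has $H^1_*(\cO_X)\ne0$ and $H^{d-1}_*(\cO_X)=0$. If $X$ were smooth, the Barth-Larsen theorem \cite{La} would give $\omega_X\cong\cO_X(e)$ for some $e$. This contradicts Serre duality. So the question in \cite[\S6]{MN} has a positive answer exactly for $n\le5$.
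\end{example}

\begin{example}
It is shown in \cite[\S5]{MN} that the minimal curves of a non-ACM class in $\PP^3$ are never numerically ACM, and the same is expected there for codimension two in $\PP^n$. We show that for $n\ge4$, \emph{every} element $X$ of the non-ACM class given by $\mathcal N=\Omega^1_{\PP^n}\oplus\Omega^2_{\PP^n}$ is numerically ACM.

Put $b=\binom{n+1}2=\rank\mathcal N$. The sequence $0\to\Omega^2\to\cO_{\PP^n}(-2)^b\to\Omega^1\to0$ is exact on $H^0_*$. So $H^0_*(\mathcal N)$ has the Hilbert function of $R(-2)^b$. In \eqref{N-type}, let $\mathcal P_t$ and $\mathcal Q_t$ be the sums of the summands $\cO_{\PP^n}(-j)$ with $j\le t$. Put $\mathcal G_t=\mathcal Q_t$ for $t<2$ and $\mathcal G_t=\mathcal N\oplus\mathcal Q_t$ for $t\ge2$. Then $\mathcal P_t$ maps injectively to $\mathcal G_t$, so $\gamma(t)=\rank\mathcal G_t-\rank\mathcal P_t$ is nonnegative.

Suppose that $\gamma(t)=0$. The determinant of $\mathcal P_t\to\mathcal G_t$ does not vanish outside $X$, so this map is an isomorphism. Since $\mathcal N$ does not split, we get $t<2$ and $\mathcal P_t\cong\mathcal Q_t$. Hence $\gamma(t')=0$ for all $t'\le t$. Thus $\gamma$ is zero up to some point and positive from then on. By \eqref{N-type},
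\[
(1-z)\,p_{I_X}=\sum_{j\ge0}\big(1-\gamma(j-h)\big)z^j.
\]
So the coefficients of $p_{I_X}$ begin with $1,2,\dots,s$ for some $s$ and are nonincreasing afterwards. They form an O-sequence, and $X$ is numerically ACM.
\end{example}

In codimension two, the algorithms of \cite{MN} applied to a minimal element of a class produce a numerically ACM element of least shift. Algorithm \ref{algorithm} makes no attempt to be economical, and we leave the following problem open.

\begin{question}
For $c\ge3$, what is the least number of basic double links needed to make a given ideal numerically ACM?
\end{question}

\end{document}
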